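\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\al{\alpha}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sn{{\mathbb S^{n-1}}}
\def\T{\mathcal T}
\def\one{\mathbf 1}
\def\gs{\nabla_{\mathbb S}}
\allowdisplaybreaks

\begin{document}

\title[Optimal bounds for rough operators]{Optimal potential bounds and endpoint Sobolev inequalities for rough operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\Omega,\al}$, $0<\al<n$, be the rough operator with kernel $\Omega(y/|y|)|y|^{\al-1-n}$. Hoang, Moen and P\'erez bounded it pointwise by the Riesz potential of the gradient, a bound equivalent to a weak-type Sobolev inequality for arbitrary measures. We prove the strong-type inequality and its Lorentz refinements under weaker size conditions on $\Omega$, which we show to be optimal. We also characterize the kernels that admit pointwise bounds by sparse potentials, and we find the optimal size condition for $T_{\Omega,\al}:\dot W^{1,p}\to L^q$ for all $0<\al<n$ and $1\le p<n/\al$. In particular, in every dimension the maximal rough singular integral maps $\dot W^{1,p}$ to $L^{p^*}$, $1\le p<n$, for every integrable $\Omega$ with mean zero.
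\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge2$, $0<\al<n$, and all functions are real-valued. The Riesz potential
$$I_\al g(x)=\int_{\R^n}\frac{g(y)}{|x-y|^{n-\al}}\,dy$$
sends $L^p(\R^n)$ to $L^q(\R^n)$ when $1<p<\frac n\al$ and
\begin{equation}\label{pq}\frac1q=\frac1p-\frac\al n.\end{equation}
For $p=1$ the exponent $q$ becomes
$$q_0=\frac n{n-\al},$$
and only the weak-type bound survives. Through the inequality
\begin{equation}\label{subrep}|f(x)|\le C\,I_1(|\nabla f|)(x),\qquad f\in C_c^\infty(\R^n),\end{equation}
these facts give the Sobolev embedding $\dot W^{1,p}\hookrightarrow L^{p^*}$, $p^*=\frac{np}{n-p}$, for $1<p<n$, and its weak form for $p=1$. The strong form for $p=1$ is then recovered by truncating $f$ (see \cite{Ma}).

We study what happens when $f$ is replaced on the left by
$$T_{\Omega,\al}f(x)=\mathsf{p.v.}\int_{\R^n}\frac{\Omega(y')}{|y|^{n+1-\al}}f(x-y)\,dy,\qquad y'=\frac y{|y|}.$$
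Here and below, $\Omega\in L^1(\Sn)$ has mean zero with respect to the surface measure $\sigma$. For $\al=1$ this is the rough singular integral $T_\Omega$. It is hypersingular for $\al<1$ and of fractional type for $\al>1$. Since the operator is nonlocal, truncation no longer turns weak bounds into strong ones.

\subsection{Known pointwise bounds}

A family $\mathscr S$ of cubes from a dyadic grid is sparse if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathscr S$, with $|Q|\le2|E_Q|$. For $1\le s<\frac n\al$ put
$$I^{\mathscr S}_{\al,L^s}g=\sum_{Q\in\mathscr S}\ell(Q)^\al\Big(\fint_Q|g|^s\Big)^{\frac1s}\one_Q .$$
We say that an operator $T$ has the \emph{$L^s$ sparse bound} if there is a constant $c$ such that for each $f\in C_c^\infty(\R^n)$ one can find sparse families $\mathscr S_1,\dots,\mathscr S_{2^n}$ with
\begin{equation}\label{sparse}|Tf(x)|\le c\sum_{j=1}^{2^n}I^{\mathscr S_j}_{\al,L^s}(|\nabla f|)(x)\qquad\text{for a.e. }x.\end{equation}
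The following results are the closest to ours.
\begin{itemize}
\item Hoang, Moen and P\'erez \cite[Theorem 1.1]{HMP2} proved that
\begin{equation}\label{riesz}|T_{\Omega,\al}f(x)|\le c\,I_\al(|\nabla f|)(x),\qquad f\in C_c^\infty(\R^n),\end{equation}
when $\Omega\in L^{n,\infty}(\Sn)$. The case $\al=1$ is in their earlier paper \cite{HMP1}.

\item They also proved the $L^s$ sparse bound for $T_{\Omega,\al}$ when $1<s<\min\{n,\frac n\al\}$ and $\Omega\in L^{\rho,s'}(\Sn)$ with $\frac1\rho=\frac1{s'}+\frac1n$, and when $s=n$, $\al<1$ and $\Omega\in L(\log L)^{1/n'}(\Sn)$ \cite[Theorems 1.4 and 1.7]{HMP2}. For $\al=1$, Chamorro, Marcoci and Marcoci \cite{CMM} extended the first of these to maximal truncations.

\item For $\al=1$, Moen and P\'erez \cite{MP} recently showed that \eqref{riesz} holds if and only if $\Omega$ is the divergence of a bounded vector field on the sphere. They proved that $\Omega\in L^{n-1,\infty}(\Sn)$ is sufficient when $n\ge3$, that the exponent $n-1$ is sharp, and that $\Omega\in L^1$ is sufficient when $n=2$.
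\end{itemize}

\subsection{Consequences}

Let $M$ be the Hardy--Littlewood maximal operator. By \cite[Theorem 1.2]{HMP2}, the bound \eqref{riesz} is equivalent to the validity of
\begin{equation}\label{weak}\|T_{\Omega,\al}f\|_{L^{q_0,\infty}(\mu)}\le C\int_{\R^n}|\nabla f|\,(M\mu)^{\frac1{q_0}}\end{equation}
for all locally finite Borel measures $\mu$. One returns to \eqref{riesz} by taking a point mass. For the identity operator, inequalities of this kind go back to \cite{FPW}; see also \cite{BMOPR}. For the smooth kernels that come from Riesz potentials, strong and Lorentz endpoint inequalities were proved in \cite{SSV,Sp} for Lebesgue measure, and recently by Hu, Yang and Yuan \cite{HYY} for general measures. For rough kernels, the results listed above give only the weak type at $p=1$.

The pointwise bounds also give $T_{\Omega,\al}:\dot W^{1,p}\to L^q$ for $s<p<\frac n\al$. For $\Omega\in L^\rho(\Sn)$, $1<\rho<n$, this is obtained in \cite{HMP2} under the restrictions
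\begin{equation}\label{oldrange}\al<1+\frac n{\rho'},\qquad p>\frac{n\rho'}{n+\rho'}.\end{equation}
In the plane, \cite{MP} gives $T_\Omega:\dot W^{1,p}\to L^{p^*}$ for $1<p<2$ and every $\Omega\in L^1$, with a weak-type bound at $p=1$. This cannot be deduced from the Sobolev embedding, because $T_\Omega$ may then be unbounded on every $L^p$ \cite{WZ}.

\subsection{The main results}

Our upper bounds hold for the larger operator
$$\T_{\Omega,\al}f(x)=\int_0^\infty\Big|\int_\Sn\Omega(\theta)f(x-\tau\theta)\,d\sigma(\theta)\Big|\,\tau^{\al-2}\,d\tau .$$
The inner integral is $O(\tau)$, so $\T_{\Omega,\al}f$ is finite for compactly supported Lipschitz $f$. In polar coordinates one sees that it dominates $|T_{\Omega,\al}f|$ and the maximal truncation
$$T^\star_{\Omega,\al}f(x)=\sup_{\epsilon>0}\Big|\int_{|y|>\epsilon}\frac{\Omega(y')}{|y|^{n+1-\al}}f(x-y)\,dy\Big|.$$

One scale of spaces contains all the optimal size conditions. Let $\omega=\sigma(\Sn)$ and let $\Omega^*$ be the decreasing rearrangement of $|\Omega|$. For $0<r<\infty$ and $1\le t\le\infty$ define $L^{(r,t)}=L^{(r,t)}(\Sn)$ by the norm
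$$\|\Omega\|_{(r,t)}=\Big\|\big\{2^{m(n-1)(1-\frac1r)}\Phi_m\big\}_{m\ge0}\Big\|_{\ell^t},\qquad \Phi_m=\int_0^{2^{-m(n-1)}\omega}\Omega^*(u)\,du .$$
This is a discrete form of the norm of $u^{1/r}\Omega^{**}(u)$ in $L^t((0,\omega),\frac{du}u)$, where $\Omega^{**}(u)=\frac1u\int_0^u\Omega^*$. There are three regimes.
\begin{description}
\item[Case $r>1$] $L^{(r,t)}$ is the Lorentz space $L^{r,t}$.
\item[Case $r=1$] $L^{(1,\infty)}=L^1$ and $L^{(1,1)}=L\log L$. For $t<\infty$ we have $L(\log L)^{1/t}\subseteq L^{(1,t)}\subsetneq L^1$.
\item[Case $r<1$] $L^{(r,t)}=L^1$, so no condition is imposed.
\end{description}

We start with the pointwise bounds. Write $\gs$ for the gradient on the sphere. For $1\le s<\infty$ we say that $\Omega\in W^{-1,s'}$ if
$$\|\Omega\|_{W^{-1,s'}}=\sup\Big\{\Big|\int_\Sn\Omega\varphi\,d\sigma\Big|:\varphi\in C^\infty(\Sn),\ \|\gs\varphi\|_{L^s}\le1\Big\}<\infty .$$
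By approximation, Lipschitz test functions give the same supremum.

\begin{theorem}\label{thmA}
Suppose $1\le s<\frac n\al$. The following are equivalent:
\begin{enumerate}
\item $\Omega\in W^{-1,s'}$;
\item $\T_{\Omega,\al}$ has the $L^s$ sparse bound;
\item $T_{\Omega,\al}$ has the $L^s$ sparse bound.
\end{enumerate}
When $s=1$ they are also equivalent to \eqref{riesz}. The best constants are comparable to $\|\Omega\|_{W^{-1,s'}}$, and
\begin{equation}\label{embed}\|\Omega\|_{W^{-1,s'}}\le C\|\Omega\|_{(r,s')},\qquad\frac1r=\frac1{s'}+\frac1{n-1}.\end{equation}
\end{theorem}

Thus $\frac1n$ can be replaced by $\frac1{n-1}$ in the hypotheses of \cite{HMP2}, and every $\Omega\in L^1$ has the sparse bound when $n-1<s<\frac n\al$. The case $\al=s=1$ is due to Moen and P\'erez \cite{MP}, and our proof of Theorem \ref{thmA} uses their idea of exploiting the cancellation on spheres instead of balls.

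Our main theorem strengthens the conclusion \eqref{weak}, and it needs a different argument. It involves a parameter $1\le\gamma\le\infty$, with the following conventions.
\begin{itemize}
\item If $\gamma=1$, then $\mu$ is any locally finite Borel measure and $M_{L^1}\mu=M\mu$.
\item If $1<\gamma<\infty$, then $d\mu=w\,dx$ for any weight $w$, and $M_{L^\gamma}\mu=M(w^\gamma)^{1/\gamma}$.
\item If $\gamma=\infty$, then $\mu$ is Lebesgue measure and $M_{L^\infty}\mu=1$.
\end{itemize}

\begin{theorem}\label{thmB}
Suppose $1\le\gamma\le\infty$, $1\le t\le\infty$, and
$$\frac1r=\frac1{q_0\gamma'}+\frac1{n-1}.$$
If $\Omega\in L^{(r,t)}$, then for all $f\in C_c^\infty(\R^n)$
\begin{equation}\label{main}\|\T_{\Omega,\al}f\|_{L^{q_0,t}(\mu)}\le C\|\Omega\|_{(r,t)}\int_{\R^n}|\nabla f|\,(M_{L^\gamma}\mu)^{\frac1{q_0}},\end{equation}
where $C$ depends only on $n,\al,\gamma,t$.
\end{theorem}

For $\gamma=t=1$ this reads
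$$\|\T_{\Omega,\al}f\|_{L^{q_0,1}(\mu)}\le C\|\Omega\|_{(n-1,1)}\int_{\R^n}|\nabla f|\,(M\mu)^{\frac1{q_0}}.$$
Since $L^{n,\infty}\subsetneq L^{(n-1,1)}$, the hypothesis is weaker than that of \cite[Theorem 1.1]{HMP2}. At the same time, the weak space in \eqref{weak} has been replaced by $L^{q_0,1}(\mu)\subseteq L^{q_0}(\mu)$.

The other extreme, $\gamma=\infty$, is the endpoint of the unweighted theory. Define $r_0$ by
$$\frac1{r_0}=\frac1{q_0}+\frac1{n-1}.$$
Then $r_0<1$, $r_0=1$ or $r_0>1$ according as $\al<n'$, $\al=n'$ or $\al>n'$, where $n'=\frac n{n-1}$.

\begin{theorem}\label{thmC}
Let $f\in C_c^\infty(\R^n)$. If $1<p<\frac n\al$ and $q$ is given by \eqref{pq}, then
\begin{equation}\label{sobp}\|\T_{\Omega,\al}f\|_{L^{q,p}(\R^n)}\le C\|\Omega\|_{(r_0,\infty)}\|\nabla f\|_{L^p(\R^n)}.\end{equation}
If $1\le t\le\infty$, then
\begin{equation}\label{sob1}\|\T_{\Omega,\al}f\|_{L^{q_0,t}(\R^n)}\le C\|\Omega\|_{(r_0,t)}\|\nabla f\|_{L^1(\R^n)}.\end{equation}
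\end{theorem}

For $\al<n'$ both kernel norms are equivalent to $\|\Omega\|_{L^1}$. In particular, for $\al=1$ and every $n\ge2$,
$$\|T^\star_\Omega f\|_{L^{p^*,p}(\R^n)}\le C\|\Omega\|_{L^1(\Sn)}\|\nabla f\|_{L^p(\R^n)},\qquad1\le p<n.$$

None of the size conditions above can be relaxed, even for the smaller operator $T_{\Omega,\al}$.

\begin{theorem}\label{thmD}
Given $G\in L^1(\Sn)$, there is an odd kernel $\Omega$ with $\Omega^*=G^*$ and the following properties.
\begin{enumerate}
\item If $1\le s<\infty$ and $\Omega\in W^{-1,s'}$, then $G\in L^{(r,s')}$, with $r$ as in \eqref{embed}.
\item Let $\gamma,t,r$ be as in Theorem \ref{thmB}. If
$$\|T_{\Omega,\al}f\|_{L^{q_0,t}(\mu)}\le c\int_{\R^n}|\nabla f|\,(M_{L^\gamma}\mu)^{\frac1{q_0}}$$
for all $f\in C_c^\infty(\R^n)$ and all $\mu$ allowed there, then $G\in L^{(r,t)}$.
\item If $T_{\Omega,\al}:\dot W^{1,p}\to L^{q,\infty}$ for some $1\le p<\frac n\al$, with $q$ given by \eqref{pq}, then $G\in L^{(r_0,\infty)}$.
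\end{enumerate}
\end{theorem}

For example, if $G\in L^{(n-1,\infty)}\setminus L^{(n-1,q_0)}$, then $T_{\Omega,\al}$ satisfies \eqref{riesz} and \eqref{weak} but not the strong form of \eqref{weak}. So Theorem \ref{thmB} is not a formal consequence of the pointwise bound. Note that Theorem \ref{thmD} concerns conditions on the distribution of $|\Omega|$. Individual kernels outside these classes may still satisfy the norm inequalities, and we do not describe all of them.

In the Lebesgue scale we obtain the exact replacement for \eqref{oldrange}.

\begin{corollary}\label{corE}
Suppose $1\le\rho\le\infty$, $1\le p<\frac n\al$, and $q$ is given by \eqref{pq}. Then $T_{\Omega,\al}:\dot W^{1,p}(\R^n)\to L^q(\R^n)$ for every $\Omega\in L^\rho(\Sn)$ with mean zero if and only if
$$\al\le n'+\frac n{\rho'}\qquad\text{and}\qquad(p,\rho,\al)\ne(1,1,n').$$
The same is true for $T^\star_{\Omega,\al}$ and $\T_{\Omega,\al}$.
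\end{corollary}

\subsection{Plan of paper}

Section \ref{prelim} contains a Sobolev inequality on the sphere and a decomposition of Sobolev functions into pieces supported on balls. Theorem \ref{thmA} and a companion bound for maximal operators are proved in Section \ref{pointwise}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{weighted} and \ref{sobolev}. The examples behind Theorem \ref{thmD} are in Section \ref{sharp}, which ends with Corollary \ref{corE}.

\section{Preliminaries}\label{prelim}

In the proofs, the constants $C,c>0$ depend only on $n$ and the exponents involved. Cubes have sides parallel to the axes. We write $d=n-1$ and $D(\theta,\delta)=\{\eta\in\Sn:|\eta-\theta|<\delta\}$. When $\frac1r=\frac1{s'}+\frac1d$, the definition of our norms becomes
\begin{equation}\label{am}\|\Omega\|_{(r,t)}=\|\{a_m\}_{m\ge0}\|_{\ell^t},\qquad a_m=2^{m(\frac ds-1)}\Phi_m .\end{equation}
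In particular $\|\Omega\|_{L^1}=a_0\le\sup_ma_m\le\|\Omega\|_{(r,t)}$.

For a $\sigma$-finite measure $\mu$, the quasinorm $\|h\|_{L^{q,t}(\mu)}$ is the norm of $u^{1/q}h^*(u)$ in $L^t((0,\infty),\frac{du}u)$, where $h^*$ is the rearrangement with respect to $\mu$. If $1<q<\infty$ and $1\le t\le\infty$, it is equivalent to a norm, so the triangle inequality holds for infinite sums up to a constant. Also,
\begin{equation}\label{interp}\|h\|_{L^{q,t}(\mu)}\le C\|h\|_{L^1(\mu)}^{1/q}\|h\|_{L^\infty(\mu)}^{1/q'}.\end{equation}
See \cite{BS} for these facts. O'Neil's inequality \cite{ON} states that, for $1<p<\frac n\al$ and $q$ as in \eqref{pq},
\begin{equation}\label{oneil}\|F*g\|_{L^q}\le C\|F*g\|_{L^{q,p}}\le C\|F\|_{L^{q_0,\infty}}\|g\|_{L^p}.\end{equation}

The first lemma is a dual form of the classical optimal Sobolev embeddings \cite{ON,Ha,BW}. Maz'ya's truncation argument treats all exponents at once, so we give the proof.

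\begin{lemma}\label{sphere}
Let $1\le s<\infty$ and $\frac1r=\frac1{s'}+\frac1d$. If $\varphi$ is Lipschitz on $\Sn$ and $\kappa$ is a median of $\varphi$, then
$$\int_\Sn|\Omega|\,|\varphi-\kappa|\,d\sigma\le C\|\Omega\|_{(r,s')}\|\gs\varphi\|_{L^s}.$$
Consequently \eqref{embed} holds for every $1\le s<\infty$.
\end{lemma}

\begin{proof}
It suffices to estimate $\int|\Omega|v\,d\sigma$ for $v=(\varphi-\kappa)_\pm$. Put $\lambda_m=v^*(2^{-md}\omega)$. Then $\lambda_0=0$, $\lambda_m\uparrow\max v$, and
$$\sigma\{v>\lambda_m\}\le2^{-md}\omega\le\sigma\{v\ge\lambda_m\}.$$
Write $v=\sum_{m\ge0}v_m$ with $v_m=\min(v,\lambda_{m+1})-\min(v,\lambda_m)$. Each $v_m$ vanishes on a set of measure at least $\omega/2$. The $L^1$ Poincar\'e--Sobolev inequality on the sphere therefore gives $\|v_m\|_{L^{d'}}\le C\|\gs v_m\|_{L^1}$, where $d'=\infty$ if $d=1$. Since $\gs v_m$ vanishes a.e.\ outside $\{\lambda_m<v<\lambda_{m+1}\}$, we get
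$$(\lambda_{m+1}-\lambda_m)2^{-m(d-1)}\le C\|v_m\|_{L^{d'}}\le C2^{-md/s'}\|\gs v_m\|_{L^s}.$$
Hence
$$\int_\Sn|\Omega|v\,d\sigma\le\sum_m(\lambda_{m+1}-\lambda_m)\Phi_m\le C\sum_ma_m\|\gs v_m\|_{L^s}.$$
Now apply H\"older's inequality and $\sum_m\|\gs v_m\|_{L^s}^s\le\|\gs\varphi\|_{L^s}^s$. The last assertion follows because $\Omega$ has mean zero.
\end{proof}

We pass from balls to sparse families with the following result, which is the combination of Lemmas 2.2 and 2.4 of \cite{HMP2} used in Section 3 of that paper.

\begin{lemma}\label{sparselemma}
Let $1\le s<\frac n\al$ and let $g$ be bounded with compact support. There are sparse families $\mathscr S_1,\dots,\mathscr S_{2^n}$ such that, for every $x$,
$$\sum_{k\in\Z}2^{k\al}\Big(\fint_{B(x,2^k)}|g|^s\Big)^{\frac1s}\le C\sum_{j=1}^{2^n}I^{\mathscr S_j}_{\al,L^s}g(x).$$
\end{lemma}

Gustin's boxing inequality \cite{Gu} says that a bounded open set $U\subseteq\R^n$ with smooth boundary can be covered by open balls whose radii satisfy $\sum_i\rho_i^{n-1}\le C\mathcal H^{n-1}(\partial U)$. Spector, Stockdale and Stolyarov \cite{SSS} combined boxing with the coarea formula to obtain an atomic decomposition of $BV$. Since we integrate against singular measures, we need a variant with Lipschitz pieces that is valid at every point. The partition of unity in the proof is of the type used in \cite{HP}.

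\begin{lemma}\label{atoms}
Let $f\in C_c^\infty(\R^n)$. There are countably many Lipschitz functions $f_i$, supported in balls whose radii $R_i$ are powers of $2$, such that $f=\sum_if_i$ and $|f|=\sum_i|f_i|$ everywhere, and
$$\sum_i\big(R_i^{n-1}\|f_i\|_{L^\infty}+\|\nabla f_i\|_{L^1}\big)\le C\|\nabla f\|_{L^1}.$$
\end{lemma}

\begin{proof}
We decompose $f_+$; the negative part is treated in the same way. Write
$$f_+=\sum_{j\in\Z}g_j,\qquad g_j=\min(f_+,2^{j+1})-\min(f_+,2^j).$$
Then $0\le g_j\le2^j$, the function $g_j$ is supported in the compact set $\{f\ge2^j\}$, and $\sum_j\|\nabla g_j\|_{L^1}\le\|\nabla f\|_{L^1}$.

Fix $j$. By the coarea formula and Sard's theorem, $f$ has a regular value $\lambda\in(2^{j-1},2^j)$ with $2^{j-1}\mathcal H^{n-1}\{f=\lambda\}\le\|\nabla g_{j-1}\|_{L^1}$. Applying the boxing inequality to $\{f>\lambda\}$, we cover $\{f\ge2^j\}$ by finitely many balls $B(z_i,\rho_i)$ with $\rho_1\ge\rho_2\ge\cdots$ and
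$$2^j\sum_i\rho_i^{n-1}\le C\|\nabla g_{j-1}\|_{L^1}.$$
Put $\eta_i(x)=\min\{1,(2-|x-z_i|/\rho_i)_+\}$, $\zeta_0=0$, and $\zeta_i=\max(\eta_1,\dots,\eta_i)$. The function $\zeta_i-\zeta_{i-1}$ is nonnegative and vanishes outside $B(z_i,2\rho_i)$. Because the radii decrease, its Lipschitz constant is at most $2/\rho_i$. The sum of these functions is at most $1$, and it equals $1$ on the support of $g_j$. So the functions $f_{j,i}=g_j(\zeta_i-\zeta_{i-1})\ge0$ add up to $g_j$, and
$$\sum_i\big(\rho_i^{n-1}\|f_{j,i}\|_{L^\infty}+\|\nabla f_{j,i}\|_{L^1}\big)\le\|\nabla g_j\|_{L^1}+C2^j\sum_i\rho_i^{n-1}.$$
Sum over $j$ and enlarge each radius $2\rho_i$ to the next larger power of $2$.
\end{proof}

\section{Pointwise bounds}\label{pointwise}

From now on we drop $\Omega$ and $\al$ from the notation and write $\T=\sum_{k\in\Z}\T_k$, where
$$\T_kf(x)=\int_{2^{k-1}}^{2^k}\Big|\int_\Sn\Omega(\theta)f(x-\tau\theta)\,d\sigma(\theta)\Big|\,\tau^{\al-2}\,d\tau .$$
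We use two estimates for $\T_k$. The first ignores the cancellation. If
$$K(y)=\frac{|\Omega(y')|}{|y|^{n+1-\al}},\qquad K_k=K\one_{\{2^{k-1}<|y|\le2^k\}},$$
then
\begin{equation}\label{size}\T_kf\le K_k*|f|,\qquad\|K_k\|_{L^1}\le C2^{k(\al-1)}\|\Omega\|_{L^1}.\end{equation}
The second converts the cancellation into a gradient.

\begin{lemma}\label{field}
Let $1\le s<\infty$ and $\Omega\in W^{-1,s'}$. There is a Borel function $V\ge0$ on $\Sn$ with $\|V\|_{L^{s'}}\le\|\Omega\|_{W^{-1,s'}}$ such that
\begin{equation}\label{grad}\T_kf(x)\le\int_{2^{k-1}<|y|\le2^k}\frac{V(y')}{|y|^{n-\al}}|\nabla f(x-y)|\,dy\end{equation}
for all Lipschitz $f$, all $k$, and all $x$. If $s=1$, we may take $V$ to be the constant $\|\Omega\|_{W^{-1,\infty}}$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is $\mathbf V\in L^{s'}(\Sn;\R^n)$ of norm $\|\Omega\|_{W^{-1,s'}}$ such that $\int\Omega\varphi\,d\sigma=\int\mathbf V\cdot\gs\varphi\,d\sigma$ for all Lipschitz $\varphi$. Fix $x$. For a.e.\ $\tau$, the function $\varphi(\theta)=f(x-\tau\theta)$ satisfies $|\gs\varphi(\theta)|\le\tau|\nabla f(x-\tau\theta)|$ for a.e.\ $\theta$. Integrating against $\tau^{\al-2}d\tau$ gives \eqref{grad} with $V=|\mathbf V|$.
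\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Inequality \eqref{embed} is contained in Lemma \ref{sphere}. Assume (1). By \eqref{grad} and H\"older's inequality,
$$\T_kf(x)\le C\|\Omega\|_{W^{-1,s'}}2^{k\al}\Big(\fint_{B(x,2^k)}|\nabla f|^s\Big)^{\frac1s}.$$
Summing in $k$ and using Lemma \ref{sparselemma}, we obtain (2), in fact at every point. When $s=1$, summing \eqref{grad} directly gives $\T f\le\|\Omega\|_{W^{-1,\infty}}I_\al(|\nabla f|)$. Clearly (2) implies (3).

Assume (3), with constant $c_0$. Let $\varphi\in C^\infty(\Sn)$; we may suppose that it has mean zero. Fix $\eta\in C_c^\infty((1,2))$ with $\int\eta(\tau)\tau^{\al-2}d\tau=1$, and set $f(y)=\eta(|y|)\varphi(-y')$. By polar coordinates and the Poincar\'e inequality on the sphere,
$$T_{\Omega,\al}f(0)=\int_\Sn\Omega\varphi\,d\sigma,\qquad\|\nabla f\|_{L^s(\R^n)}\le C\|\gs\varphi\|_{L^s}.$$
Let $|x|<\frac12$. A cube that contains $x$ and meets the support of $f$ has side at least $1/(2\sqrt n)$, and a dyadic grid has only one cube of each size containing $x$. Since $s<\frac n\al$, every sparse family satisfies
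$$I^{\mathscr S}_{\al,L^s}(|\nabla f|)(x)\le\sum_{2^k\ge1/(2\sqrt n)}2^{k(\al-\frac ns)}\|\nabla f\|_{L^s}\le C\|\gs\varphi\|_{L^s}.$$
The function $T_{\Omega,\al}f$ is continuous, so \eqref{sparse} yields $|\int\Omega\varphi\,d\sigma|\le Cc_0\|\gs\varphi\|_{L^s}$. This is (1). For $s=1$ the same test function shows that \eqref{riesz} implies (1), because $I_\al(|\nabla f|)(x)\le C\|\nabla f\|_{L^1}$ for $|x|<\frac12$.
\end{proof}

The maximal function bounds in \cite[Theorem 4.2]{HMP2} improve in the same way.

\begin{corollary}
Let $1\le s<\infty$ and $\frac1r=\frac1{s'}+\frac1{n-1}$. For $f\in C_c^\infty(\R^n)$,
\begin{multline*}\sup_{R>0}R^{\al-1}\fint_{|y|<R}|\Omega(y')|\,|f(x-y)-f_{B(x,R)}|\,dy\\ \le C\|\Omega\|_{(r,s')}\sup_{R>0}R^\al\Big(\fint_{B(x,R)}|\nabla f|^s\Big)^{\frac1s},\end{multline*}
where $f_B=\fint_Bf$.
\end{corollary}

\begin{proof}
A median of $\varphi$ has absolute value at most $2\omega^{-1}\|\varphi\|_{L^1}$, so Lemma \ref{sphere} gives
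$$\int_\Sn|\Omega||\varphi|\,d\sigma\le C\|\Omega\|_{(r,s')}\big(\|\gs\varphi\|_{L^s}+\|\varphi\|_{L^1}\big).$$
Apply this to $\varphi(\theta)=f(x-\tau\theta)-f_{B(x,R)}$ and integrate against $nR^{-n}\tau^{n-1}d\tau$ on $(0,R)$. Then use H\"older's inequality and the Poincar\'e inequality on $B(x,R)$.
\end{proof}

\section{Weighted endpoint estimates}\label{weighted}

In this section we prove Theorem \ref{thmB}. We first treat one piece of the decomposition in Lemma \ref{atoms}, keeping only those scales at which $\mu$ has bounded density. Scales larger than the piece are controlled by the size of $\Omega$ alone. At smaller scales, \eqref{size} and \eqref{grad} together give geometric decay. The restriction on $\mu$ is then removed with a Whitney decomposition of the level sets of $M_{L^\gamma}\mu$.

Fix $\gamma,t,r$ as in the theorem and define $s\in[1,\frac n\al]$ by
$$s'=q_0\gamma'.$$
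Then $\frac1r=\frac1{s'}+\frac1d$, so \eqref{am} applies. Given a locally finite Borel measure $\nu$ and Borel sets $E_k\subseteq\R^n$, $k\in\Z$, we call $(\nu,\{E_k\})$ \emph{admissible} if
\begin{equation}\label{adm}\int_{E_k\cap B}h\,d\nu\le2^{kn/\gamma}\|h\|_{L^{\gamma'}(B)}\end{equation}
for every $k$, every ball $B$ of radius $2^{k+1}$, and every Borel function $h\ge0$. The norm on the right is the unnormalized Lebesgue norm, and for $\gamma=1$ it means $\sup_Bh$.

\begin{lemma}\label{large}
If $(\nu,\{E_k\})$ is admissible, then
$$\Big\|\sum_{k\ge3}\one_{E_k}\,(K_k*\one_{B(0,1)})\Big\|_{L^{q_0,t}(\nu)}\le C\|\Omega\|_{(r,t)}.$$
\end{lemma}

\begin{proof}
Let $k\ge3$. The function $K_k*\one_{B(0,1)}$ vanishes unless $2^{k-2}<|x|<2^{k+1}$. For such $x$, every $y\in B(x,1)$ satisfies $\big||y|-|x|\big|<1$ and $|y'-x'|\le2|x-y|/|x|<2^{3-k}$. Polar coordinates give
\begin{equation}\label{cap}K_k*\one_{B(0,1)}(x)\le C2^{k(\al-1-n)}\Omega_k(x'),\qquad\Omega_k(\theta)=\fint_{D(\theta,2^{3-k})}|\Omega|\,d\sigma .\end{equation}

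The caps have measure comparable to $2^{-kd}$, so $\Omega_k\le C2^{kd}\Phi_k$ everywhere. Averaging over caps of a fixed radius is a contraction on $L^1$ and on $L^\infty$, so $\Omega_k^*\le\Omega_k^{**}\le\Omega^{**}$. Thus, with $H_m=C_02^{md}\Phi_m$ and $C_0$ large enough,
$$\Omega_k\le H_k,\qquad\sigma\{\Omega_k>H_m\}\le2^{-md}\omega\quad(m\ge0).$$
Put $F_{k,0}=\Sn$ and $F_{k,m}=\{\Omega_k>H_{m-1}\}$ for $1\le m\le k$. Considering the least $m$ with $\Omega_k(\theta)\le H_m$, we see that
\begin{equation}\label{layers}\Omega_k\le\sum_{m=0}^kH_m\one_{F_{k,m}}\ \text{ everywhere},\qquad\sigma(F_{k,m})\le C2^{-md}.\end{equation}

Let $A_{k,m}=\{x\in E_k:0<|x|<2^{k+1},\ x'\in F_{k,m}\}$. By \eqref{adm},
$$\nu(A_{k,m})\le C_1W_{k,m},\qquad W_{k,m}=2^{kn-md/\gamma'}.$$
Since $W_{k,m}^{1/q_0}=2^{k(n-\al)-md/s'}$, we have
$$2^{k(\al-1-n)}2^{md}\Phi_m=2^{m-k}a_mW_{k,m}^{-1/q_0}.$$
Insert \eqref{layers} into \eqref{cap} and group the terms according to $i=k-m$. This gives
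\begin{gather*}\sum_{k\ge3}\one_{E_k}(K_k*\one_{B(0,1)})\le C\sum_{i\ge0}2^{-i}h_i,\\ h_i=\sum_{m\ge\max(0,3-i)}a_mW_{m+i,m}^{-1/q_0}\one_{A_{m+i,m}}.\end{gather*}

It remains to bound $h_i$ uniformly in $i$. Set $a_m=0$ for $m<0$, and for $m\in\Z$ write
$$W_m=W_{m+i,m}=2^{in}\beta^m,\qquad\beta=2^{n-d/\gamma'}\in[2,2^n].$$
For $l\in\Z$, the union of the sets $A_{m+i,m}$ with $m<l$ has $\nu$-measure at most $C_1W_l$. Outside this union, $h_i\le\sum_{m\ge l}a_mW_m^{-1/q_0}$. Therefore
$$W_l^{1/q_0}\,h_i^*(C_1W_l)\le\sum_{m\ge l}\beta^{(l-m)/q_0}a_m .$$
The $\ell^t(\Z)$ norm of the left side is comparable to $\|h_i\|_{L^{q_0,t}(\nu)}$. By Young's inequality, that of the right side is at most $C\|\{a_m\}\|_{\ell^t}=C\|\Omega\|_{(r,t)}$.
\end{proof}

\begin{proposition}\label{key}
If $(\nu,\{E_k\})$ is admissible and $f\in C_c^\infty(\R^n)$, then
$$\Big\|\sum_{k\in\Z}\one_{E_k}\T_kf\Big\|_{L^{q_0,t}(\nu)}\le C\|\Omega\|_{(r,t)}\|\nabla f\|_{L^1}.$$
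\end{proposition}

\begin{proof}
Normalize $\|\Omega\|_{(r,t)}=1$ and decompose $f$ by Lemma \ref{atoms}. Since $\sum_i|f_i|$ is bounded, dominated convergence gives $\T_kf\le\sum_i\T_kf_i$ everywhere. So it suffices to prove
\begin{equation}\label{atomest}\Big\|\sum_{k\in\Z}\one_{E_k}\T_kb\Big\|_{L^{q_0,t}(\nu)}\le C\end{equation}
for Lipschitz $b$ supported in a ball $B(z,2^l)$ with $2^{l(n-1)}\|b\|_{L^\infty}+\|\nabla b\|_{L^1}\le1$. Put
$$\tilde b(x)=2^{l(n-1)}b(z+2^lx),\quad\tilde\nu(A)=2^{-ln}\nu(z+2^lA),\quad\tilde E_k=2^{-l}(E_{k+l}-z).$$
The pair $(\tilde\nu,\{\tilde E_k\})$ is admissible, and $\T_k\tilde b(x)=2^{l(n-\al)}\T_{k+l}b(z+2^lx)$. Hence this substitution does not change the left side of \eqref{atomest}. We may thus assume that
$$|b|\le\one_{B(0,1)},\qquad\|\nabla b\|_{L^1}\le1 .$$
The terms with $k\ge3$ are then controlled by \eqref{size} and Lemma \ref{large}.

For the terms with $k\le2$, we claim that \eqref{grad} holds with some $V$ satisfying $\|V\|_{L^{\gamma'}}\le C$. If $\gamma=1$, then $s=1$ and $\|\Omega\|_{W^{-1,\infty}}\le C$ by Lemma \ref{sphere}, so we can take $V$ constant. If $\gamma>1$, then $\gamma'<s'<\infty$, and we choose $s_1$ with $\gamma'<s_1'<s'$. As $s_1>s$ and $a_m\le1$, the sequence $2^{m(d/s_1-1)}\Phi_m$ decays geometrically. Lemma \ref{sphere} gives $\|\Omega\|_{W^{-1,s_1'}}\le C$, and Lemma \ref{field} proves the claim.

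By \eqref{grad}, Tonelli's theorem and \eqref{adm},
\begin{align*}\int_{E_k}\T_kb\,d\nu&\le C2^{k(\al-n)}\int_{\R^n}|\nabla b(y)|\int_{E_k\cap\{0<|x-y|<2^{k+1}\}}V((x-y)')\,d\nu(x)\,dy\\ &\le C2^{k(\al-n)}2^{kn/\gamma}2^{kn/\gamma'}\|V\|_{L^{\gamma'}}\le C2^{k\al}.\end{align*}
By \eqref{size} we also have $\T_kb\le C2^{k(\al-1)}$ everywhere. Since $1/q_0'=\al/n$, inequality \eqref{interp} gives
$$\|\one_{E_k}\T_kb\|_{L^{q_0,t}(\nu)}\le C2^{k\al/q_0}2^{k(\al-1)/q_0'}=C2^{k(\al-\frac\al n)}.$$
This is summable over $k\le2$ because $n\ge2$, and \eqref{atomest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\gamma=\infty$, then Lebesgue measure with $E_k=\R^n$ is admissible, and the theorem is Proposition \ref{key}.

Let $\gamma<\infty$. By monotone convergence we may assume that $\mu$ has compact support and, if $\gamma>1$, that $w$ is bounded. For a cube $P$, write $\mu_P=\mu(P)/|P|$ if $\gamma=1$ and $\mu_P=(\fint_Pw^\gamma)^{1/\gamma}$ otherwise. For $j,k\in\Z$, let $E^j_k$ be the union of the half-open standard dyadic cubes $P$ with
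$$\ell(P)=2^k,\qquad2^j<\mu_P\le2^{j+1}.$$
Dyadic cubes with $\mu_P=0$ are $\mu$-null, so
\begin{equation}\label{split}\T f=\sum_{j\in\Z}\sum_{k\in\Z}\one_{E_k^j}\T_kf\qquad\mu\text{-a.e.}\end{equation}
A ball of radius $2^{k+1}$ meets at most $5^n$ dyadic cubes of side $2^k$. By H\"older's inequality, the pair $(5^{-n}2^{-j-1}\mu,\{E^j_k\}_k)$ is therefore admissible for each $j$.

The set $O_j=\{M_{L^\gamma}\mu>7^{-n}2^j\}$ is bounded. Let $\mathscr W_j$ be the family of maximal dyadic cubes $Q$ with $7Q\subseteq O_j$. If $Q\in\mathscr W_j$ and $y\in5Q$, then
$$\ell(Q)\le\operatorname{dist}(y,\R^n\setminus O_j)\le C\ell(Q),$$
where the upper bound comes from maximality. It follows that
\begin{equation}\label{overlap}\sum_{Q\in\mathscr W_j}\one_{5Q}\le C\one_{O_j}.\end{equation}
Each cube $P$ in the definition of $E^j_k$ satisfies $\mu_{7P}>7^{-n}2^j$. Hence $7P\subseteq O_j$, and $P$ lies in some $Q\in\mathscr W_j$.

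For $Q\in\mathscr W_j$, choose a smooth function $0\le\eta_Q\le1$ that is supported in $5Q$, equals $1$ on the closure of $3Q$, and satisfies $|\nabla\eta_Q|\le C/\ell(Q)$. Put $f^Q=\eta_Q\,(f-\fint_{5Q}f)$. By the Poincar\'e inequality,
$$\|\nabla f^Q\|_{L^1}\le C\int_{5Q}|\nabla f|.$$
If $x\in Q$ and $2^k\le\ell(Q)$, then $\T_kf(x)=\T_kf^Q(x)$, because $\Omega$ has mean zero. Consequently
$$\sum_k\one_{E^j_k}\T_kf\le\sum_{Q\in\mathscr W_j}\sum_k\one_{E^j_k}\T_kf^Q .$$
We now use \eqref{split}, Proposition \ref{key} for each $f^Q$, and \eqref{overlap}:
\begin{align*}\|\T f\|_{L^{q_0,t}(\mu)}&\le C\|\Omega\|_{(r,t)}\sum_j2^{j/q_0}\sum_{Q\in\mathscr W_j}\int_{5Q}|\nabla f|\\ &\le C\|\Omega\|_{(r,t)}\int_{\R^n}|\nabla f|\sum_j2^{j/q_0}\one_{O_j}.\end{align*}
The last sum is geometric and is at most $C(M_{L^\gamma}\mu)^{1/q_0}$.
\end{proof}

\section{Sobolev mappings}\label{sobolev}

For $p>1$ we need two more classical facts. Let $M_1h(x)=\sup_{R>0}R\fint_{B(x,R)}|h|$. Muckenhoupt and Wheeden \cite{MW} proved that
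\begin{equation}\label{MW}\|I_1h\|_{L^q}\le C\|M_1h\|_{L^q},\qquad h\ge0,\quad1<q<\infty .\end{equation}
Next, let $\psi\in C_c^\infty(\R^n)$ have integral zero and put $\psi_k=2^{-kn}\psi(2^{-k}\cdot)$. The Littlewood--Paley inequality (see \cite[Chapter 6]{Gr}) states that
\begin{equation}\label{LP}\Big\|\Big(\sum_{k\in\Z}|\psi_k*g|^2\Big)^{\frac12}\Big\|_{L^p}\le C\|g\|_{L^p},\qquad1<p<\infty .\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
Inequality \eqref{sob1} is Theorem \ref{thmB} with $\gamma=\infty$. To prove \eqref{sobp}, normalize $\|\Omega\|_{(r_0,\infty)}=1$.

\medskip
{\bfseries Case 1: $\al<n'$.} Here $r_0<1$, so $\|\Omega\|_{(r_0,q_0)}\le C\|\Omega\|_{L^1}\le C$. Lemmas \ref{sphere} and \ref{field} with $s=\frac n\al$ give
$$\T f\le F*|\nabla f|,\qquad F(y)=V(y')|y|^{\al-n},\qquad\|V\|_{L^{q_0}}\le C .$$
In polar coordinates, $|\{F>\lambda\}|=n^{-1}\lambda^{-q_0}\|V\|_{L^{q_0}}^{q_0}$. So \eqref{sobp} follows from \eqref{oneil}.

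\medskip
{\bfseries Case 2: $\al\ge n'$.} By \eqref{size}, \eqref{subrep} and Tonelli's theorem,
$$\T f\le K*|f|\le C\,U(|\nabla f|),\qquad Ug=I_1(K*g).$$
It is enough to show that $U:L^p\to L^q$ for all $1<p<\frac n\al$, since the Marcinkiewicz theorem then improves the target to $L^{q,p}$. The adjoint of $U$ is the same operator with $\Omega$ reflected, and the pair $(q',p')$ also satisfies \eqref{pq}. If $q<2$, then $p'>2$. By duality we may therefore assume that $q\ge2$.

Since $\al>1$, \eqref{size} shows that $\sum_{k\le2}K_k*\one_{B(0,1)}\le C\one_{B(0,5)}$. Together with Lemma \ref{large} for $\gamma=t=\infty$, this gives $\|K*\one_{B(0,1)}\|_{L^{q_0,\infty}}\le C$. By homogeneity,
$$\|K*\one_{B(0,R)}\|_{L^{q_0,\infty}}\le CR^{n-1},\qquad R>0.$$
Fix an even function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. Let $\varphi_k=2^{-kn}\varphi(2^{-k}\cdot)$ and $\psi_k=\varphi_k-\varphi_{k+1}$. Then $\|K*\varphi_k\|_{L^{q_0,\infty}}\le C2^{-k}$, and by \eqref{oneil}
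\begin{equation}\label{onescale}\|K*\varphi_k*u\|_{L^q}\le C2^{-k}\|u\|_{L^p}.\end{equation}

Let $0\le g\in L^p$, $h=K*g$, and $h_k=\varphi_k*\varphi_k*h$. By \eqref{onescale}, $h_k\to0$ in $L^q$ as $k\to\infty$. Moreover,
$$h_l-h_{l+1}=K*(\varphi_l+\varphi_{l+1})*\psi_l*g .$$
Summing over $l\ge k$ and using \eqref{onescale} again, we find
$$2^k\|h_k\|_{L^q}\le C\sum_{l\ge k}2^{k-l}\|\psi_l*g\|_{L^p}.$$
Since $h\ge0$ and $\varphi*\varphi$ is bounded below near the origin, $M_1h\le C\sup_k2^kh_k$. Thus \eqref{MW} and Young's inequality for sequences give
$$\|Ug\|_{L^q}\le C\Big(\sum_k2^{kq}\|h_k\|_{L^q}^q\Big)^{\frac1q}\le C\Big(\sum_l\|\psi_l*g\|_{L^p}^q\Big)^{\frac1q}.$$
As $q\ge p$, Minkowski's inequality bounds the right side by
$$C\Big\|\Big(\sum_l|\psi_l*g|^q\Big)^{\frac1q}\Big\|_{L^p}.$$
As $q\ge2$, this is at most $C\|g\|_{L^p}$ by \eqref{LP}.
\end{proof}

\section{Sharpness}\label{sharp}

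\begin{proof}[Proof of Theorem \ref{thmD}]
As in the examples of \cite{MP}, we concentrate the kernel near a pole. Write $x=(\bar x,x_n)$ and $e=(0,\dots,0,1)$. Define
$$\Omega(\theta)=G^*\big(2\sigma(D(e,|\theta-e|))\big)\qquad\text{for }\theta_n>0,$$
and extend $\Omega$ to an odd function. Then $\Omega^*=G^*$ and $\Omega\ge0$ on the upper hemisphere. For $0<\delta\le1$,
$$\int_{D(e,\delta)}\Omega\,d\sigma=\frac12\int_0^{2\sigma(D(e,\delta))}G^*(u)\,du .$$
Since $G^*$ is decreasing, it follows that
\begin{equation}\label{mass}\int_{D(e,2^{-m-6})}\Omega\,d\sigma\ge c\,\Phi_m,\qquad m\ge0.\end{equation}
In each part below, $a_m$ is given by \eqref{am} with the relevant value of $s$.

\medskip
{\bfseries Part (1).} Let $\chi_m(\theta)=\min\{1,(2-2^{m+1}|\theta-e|)_+\}$ for $m\ge0$. These functions are supported in the upper hemisphere, and $\chi_m=1$ on $D(e,2^{-m-1})$. Their gradients have essentially disjoint supports and satisfy $\|\gs\chi_m\|_{L^s}\le C2^{m(1-d/s)}$. For a finitely supported sequence $b_m\ge0$, put $\varphi=\sum_mb_m2^{m(d/s-1)}\chi_m$. Then
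$$\|\gs\varphi\|_{L^s}\le C\|\{b_m\}\|_{\ell^s},\qquad\int_\Sn\Omega\varphi\,d\sigma\ge c\sum_ma_mb_m$$
by \eqref{mass}. Duality gives $\|\{a_m\}\|_{\ell^{s'}}\le C\|\Omega\|_{W^{-1,s'}}$.

\medskip
The other two parts use a common lower bound. Fix $\phi\in C_c^\infty(B(0,4))$ with $\phi\ge0$ and $\phi=1$ on $B(0,3)$. For integers $0\le l\le m$ let
$$f_l(x)=\phi(\bar x,2^{-l}x_n),\qquad Z_m=\{x:|\bar x|<1,\ 2^{m+4}\le x_n<2^{m+5}\}.$$
Let $x\in Z_m$. If $f_l(x-y)\ne0$, then $y_n>0$, and so $\Omega(y')\ge0$. Suppose next that $|\tau-x_n|<2^l$ and $\theta\in D(e,2^{-m-6})$. Then $2^m<\tau<2^{m+6}$, and each term in
$$x-\tau\theta=(\bar x,0)+(x_n-\tau)e+\tau(e-\theta)$$
has length less than $1$ after its last coordinate is multiplied by $2^{-l}$. Hence $f_l(x-\tau\theta)=1$. By \eqref{mass},
\begin{equation}\label{lower}T_{\Omega,\al}f_l\ge c\,2^l\,2^{m(\al-2)}\Phi_m\qquad\text{on }Z_m .\end{equation}

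\medskip
{\bfseries Part (2).} Here $s'=q_0\gamma'$. Let $w=\sum_{m\ge0}2^{md/\gamma}\one_{Z_m}$. Suppose first that $\gamma<\infty$. A cube $Q$ that meets $B(0,4)$ can meet $Z_m$ only if $2^m\le\ell(Q)$. So
$$\int_Qw^\gamma\le C\sum_{2^m\le\ell(Q)}2^{mn}\le C|Q|,$$
and $M_{L^\gamma}w\le C$ on the support of $f_0$. If $\gamma=\infty$, then $w\le1$. In both cases the hypothesis implies that $T_{\Omega,\al}f_0\in L^{q_0,t}(w)$.

On the other hand, $w(Z_m)=c\,2^{m(n-d/\gamma')}$, so the intervals $J_m=(\frac12w(Z_m),w(Z_m))$ are disjoint. By \eqref{lower} with $l=0$, the rearrangement with respect to $w$ satisfies
$$u^{1/q_0}(T_{\Omega,\al}f_0)^*(u)\ge c\,2^{m(n-\al-d/s')}2^{m(\al-2)}\Phi_m=c\,a_m,\qquad u\in J_m .$$
Thus $\|\{a_m\}\|_{\ell^t}\le C\|T_{\Omega,\al}f_0\|_{L^{q_0,t}(w)}<\infty$.

\medskip
{\bfseries Part (3).} Here $s=\frac n\al$. We have $\|\nabla f_m\|_{L^p}\le C2^{m/p}$ and $|Z_m|=c\,2^m$. By \eqref{lower} with $l=m$,
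$$\frac{\|T_{\Omega,\al}f_m\|_{L^{q,\infty}}}{\|\nabla f_m\|_{L^p}}\ge c\,2^{m(\al-1+\frac1q-\frac1p)}\Phi_m=c\,2^{m(\frac{d\al}n-1)}\Phi_m=c\,a_m .$$
Hence $\{a_m\}$ is bounded, that is, $G\in L^{(r_0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
By Theorems \ref{thmC} and \ref{thmD}, each of the three operators is bounded for all $\Omega\in L^\rho$ with mean zero exactly when
$$L^\rho\subseteq L^{(r_0,\infty)}\quad(\text{if }p>1),\qquad L^\rho\subseteq L^{(r_0,q_0)}\quad(\text{if }p=1).$$
If $r_0<1$, both inclusions always hold. If $r_0>1$, both are equivalent to $\rho\ge r_0$, because $r_0<q_0$. If $r_0=1$, which means $\al=n'$, the first always holds and the second holds exactly when $\rho>1$. Finally, $\rho\ge r_0$ is the same as $\al\le n'+\frac n{\rho'}$.
\end{proof}

\end{document}
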